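# The sharp load threshold for likelihood inference in queues with unobserved balking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Customers reach an $s$-server queue as a periodic Poisson process and balk, unobserved, when the announced delay exceeds their patience. Let $m$ be the mean service time and $p$ the probability of infinite patience. Bodas, Mandjes and Ravner established consistency and asymptotic normality of the maximum likelihood estimator (MLE) when $\lambda_{\max}mp<1$, and conjectured that $\lambda_{\max}mp<s$ suffices. We show that the governing quantity is $\rho=\bar\lambda mp/s$, where $\bar\lambda$ is the *average* arrival rate. For $\rho<1$ the MLE is strongly consistent, asymptotically normal and efficient. Under tail conditions on the finite patience values we also settle the other two regimes. For $\rho=1$ the MLE is still strongly consistent, but part of the parameter converges at the optimal rate $n^{1/4}$, with a mixed normal limit. For $\rho>1$ no consistent estimator of that part exists.

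## 1. Introduction

**Previous results.** Inoue, Ravner and Mandjes [7] treated a constant arrival rate with exact delay announcements. The best result we know for periodic rates is that of Bodas, Mandjes and Ravner [2, Theorems 3.1, 3.2, Proposition 6.1]. It gives strong consistency and $\sqrt n$-asymptotic normality of the MLE. Besides smoothness, it assumes:

- the load condition $\lambda_{\max}mp<1$, labelled (A4);
- linear growth bounds on the log-survival function of the patience, (A6)–(A7);
- an upper bound on the announcement, (A11). For queue-length announcements this includes an unverified second-moment condition on regeneration cycles, and it excludes announcements based on elapsed waiting time.

Section 5.2 of [2] conjectures that the $1$ in (A4) can be replaced by $s$.

Stability alone has been studied in related models: single-server queues with impatience [1, 3, 9], state-dependent multi-server queues [11], and multi-server queues with queue-length balking and regenerative input [13]. Jacobovic and Kobzantsev [8] estimate the service distribution of a possibly unstable M/G/1 queue without balking. Mixed normal limits are familiar for other null recurrent processes [5, 6]. We know of no inference result for the present model at or above capacity.

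**What is new.**

1. Theorem 1 proves the conjecture in a stronger form, with $\bar\lambda$ in place of $\lambda_{\max}$. It dispenses with (A6), (A7), (A11) and second derivatives, using instead a Lipschitz condition on the square root of the intensity for the limit law. It also proves efficiency.
2. Theorem 2 treats $\rho=1$, where cycles have infinite mean. It gives the joint limit law at two different rates. The likelihood-ratio statistic has the same $\chi^2$ limit as for $\rho<1$, so the same confidence regions are valid in both cases.
3. Theorem 3 shows that consistency cannot be extended to $\rho>1$.

The main tool for Theorem 2 is a linear occupation bound for the critical multi-server queue (Proposition 6).

## 2. Model and results

### The queue

Customers arrive as a Poisson process with 1-periodic rate $\lambda_\alpha(t)$. Each independently has a service time $B\ge0$ with mean $m\in(0,\infty)$ and an independent patience $Y\in[0,\infty]$. Write $S_\theta(x)=P(Y\ge x)$ and $p_\theta=S_\theta(\infty)$. Customers with $Y=\infty$ are called *patient*. A customer arriving at time $t$ joins if and only if $Y\ge\Delta(t)$, the announced delay. The system starts empty and has $s$ first-come-first-served servers.

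The $j$th joining customer has arrival time $a_j$, service time $B_j$ and service start $\sigma_j$. Let $N(t)$ count joining customers. At time $t$:

- $W$ is the total unfinished work and $V$ is the virtual waiting time;
- $L$ is the number present and $Q=(L-s)^+$ is the number waiting;
- $A$ is the elapsed wait of the first waiting customer, with $A=0$ if $Q=0$;
- $Z=\min(V,Q,A)$.

As in [2], let $0=\zeta_0<\zeta_1<\cdots$ be the integer times at which the system is empty. Put $R=\zeta_1$ and $K_t=\max\{k:\zeta_k\le t\}$.

On $(\zeta_k,\zeta_{k+1}]$, the announcement $\Delta(t)\in[0,\infty)$ is a fixed measurable function of $t-\zeta_k$ and of the pairs $(a_j-\zeta_k,B_j)$ with $\zeta_k<a_j<t$. It is zero when the system is empty. We assume that, for some nondecreasing unbounded $g\ge0$,

$$\Delta(t)\ge g(Z(t))\quad\text{for a.e. }t.\tag{D}$$

All four announcements proposed in [2] satisfy (D) with linear $g$. They are $V$, $(L-s+1)^+$, $m(L-s+1)^+/s$, and the longest wait among the customers present. Some lower bound is needed, since nobody balks if $\Delta\equiv0$.

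The cycles between the times $\zeta_k$ are i.i.d. For a process $\psi$, write

$$\nu(\psi)=E\int_0^R\psi(t)\,dt,$$

identifying events with their indicators.

### The estimator

The parameter is $\mu=(\alpha,\theta)\in\Theta\subset\mathbb R^d$, with true value $\mu_0$. Throughout we assume the following, which is contained in (A1)–(A3) and (A5) of [2]:

> $\Theta$ is compact, $0<\lambda_*\le\lambda_\alpha(t)\le\lambda^*<\infty$, and $\lambda_\alpha(t)$ and $S_\theta(x)$ are Lipschitz in the parameter, uniformly in $t$ and $x$.

Set $f_\mu(t,x)=\lambda_\alpha(t)S_\theta(x)$ and $r_\mu=\sqrt{f_\mu}$. Symbols without a parameter subscript refer to $\mu_0$. Inside integrals, functions of $(t,x)$ are evaluated at $(t,\Delta(t))$. Then $\tilde N(t)=N(t)-\int_0^tf$ is a martingale, and the log-likelihood ratio of the record of joining customers is

$$\ell_t(\mu)=\int_0^t\log(f_\mu/f)\,dN-\int_0^t(f_\mu-f).$$

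As in [2], $\hat\mu_n$ is a measurable maximizer of $\ell_{a_n}$ over $\Theta$. It depends only on $N$ and $\Delta$. Define

$$\bar\lambda=\int_0^1\lambda,\qquad \rho=\bar\lambda mp/s,\qquad e(z)=S(g(z))-p.$$

We use the identifiability condition

$$\nu\big((r_\mu-r)^2\big)>0\quad\text{for all }\mu\ne\mu_0.\tag{I}$$

Identifiability is necessary for consistency, and it is also used in [2].

### Results

**Theorem 1 (below capacity).** Let $\rho<1$ and assume (I).

(a) $\hat\mu_n\to\mu_0$ almost surely.

(b) Suppose that $\mu_0$ is interior and that, for all $t$ and $x<\infty$, the function $\mu\mapsto r_\mu(t,x)$ is differentiable at $\mu_0$, with gradient $\dot r$. Suppose that near $\mu_0$

$$|r_\mu(t,x)-r_{\mu'}(t,x)|\le\Phi(x)|\mu-\mu'|,\qquad\nu(\Phi^2)<\infty,$$

and that $I=4\nu(\dot r\dot r^\top)$ is nonsingular. Then

$$\sqrt n(\hat\mu_n-\mu_0)\Rightarrow\mathcal N\big(0,\nu(f)I^{-1}\big),\qquad 2\ell_{a_n}(\hat\mu_n)\Rightarrow\chi^2_d.$$

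The model is locally asymptotically normal, and $\hat\mu_n$ is regular and efficient.

(c) The condition $\nu(\Phi^2)<\infty$ holds if $\Phi$ is bounded. It also holds if $\Phi(x)^2\le C(1+x)$, $\Delta\le C(1+W+L)$ and $EB^2<\infty$.

At capacity the parameter splits into a block $\beta$, which determines the arrival rate $p_\theta\lambda_\alpha$ of patient customers, and a remaining block $\eta$. We use the following condition.

> **(R)** The point $\mu_0$ is interior, and near it there are coordinates $\mu=(\beta,\eta)$ with the following properties. The function $r_\mu(t,x)$ is differentiable at $\mu_0$, uniformly in $(t,x)\in[0,1]\times[0,\infty]$, with gradient $(\dot r_\beta,\dot r_\eta)$. Moreover,
> $$|r_{\beta,\eta}(t,x)-r_{\beta',\eta'}(t,x)|\le C|\beta-\beta'|+\Phi(x)|\eta-\eta'|,$$
> where $\Phi$ is bounded and nonincreasing and $\int_0^\infty\Phi(g(z))^2dz<\infty$.

Let $\varphi(t)=2\dot r_\beta(t,\infty)/r(t,\infty)$. Let $\mathsf T$ have density $\lambda/\bar\lambda$ on $[0,1]$ and be independent of $B$. Put

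$$I_\beta=E\,\varphi(\mathsf T)\varphi(\mathsf T)^\top,\qquad I_\eta=4\nu(\dot r_\eta\dot r_\eta^\top),\qquad \gamma=\nu\big((s-L)^++m\lambda\,(S(\Delta)-p)\big).$$

**Theorem 2 (at capacity).** Let $\rho=1$ and $\int_0^\infty e<\infty$, and assume (I).

(a) $\hat\mu_n\to\mu_0$ almost surely, and $0<\gamma<\infty$.

(b) Assume also (R) and $EB^2<\infty$. Then $I_\eta$ is finite. Suppose $I_\beta$ and $I_\eta$ are nonsingular. Let $(\mathsf B_\beta,\mathsf B_w)$ be a centred Brownian motion whose covariance matrix is the second-moment matrix of $(\varphi(\mathsf T),B)$. Let $G$ be an independent standard normal vector, and put $\Lambda=\gamma^{-1}\sup_{v\le1}(-\mathsf B_w(v))$. Then

$$\Big(n^{1/2}(\hat\beta_n-\beta_0),\ n^{1/4}(\hat\eta_n-\eta_0)\Big)\Rightarrow\Big(I_\beta^{-1}\mathsf B_\beta(1),\ (\Lambda I_\eta)^{-1/2}G\Big),$$

and $2\ell_{a_n}(\hat\mu_n)\Rightarrow\chi^2_d$.

(c) Under the hypotheses of (b), for each $v\neq0$ the laws of the data under $\mu_0$ and under $(\beta_0,\eta_0+n^{-1/4}v)$ are mutually contiguous. Hence no estimator of $\eta$ has error $o_P(n^{-1/4})$ under both.

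**Theorem 3 (above capacity).** Let $\rho>1$.

(a) $p_{\hat\theta_n}\lambda_{\hat\alpha_n}\to p\lambda$ in $L^2[0,1]$ almost surely.

(b) Let $\mu'=(\alpha',\theta')\ne\mu_0$ satisfy $p_{\theta'}\lambda_{\alpha'}=p\lambda$. Suppose that $e$ and $S_{\theta'}(g(\cdot))-p_{\theta'}$ are square integrable. Then the laws of the entire infinite record under $\mu_0$ and $\mu'$ are equivalent. Hence no estimator is consistent at both points.

Theorems 2 and 3(b) make no claim about heavier patience tails.

### Comparison with [2], and an example

The function $\Phi$ in Theorem 1 can be taken bounded for exponential, hyperexponential, Pareto, geometric and Weibull patience, with or without an atom at infinity. For these families no moment of $B$ beyond the first is needed. Weibull patience with shape greater than one violates (A6) and (A7).

In general, (A5) gives a bounded $\Phi$ when $p>0$. Conditions (A5) and (A6) give $\Phi^2\le C(1+x)$, because $(\sqrt a-\sqrt b)^2\le\frac14|a-b|\,|\log a-\log b|$. Also, $\nu(f)$ is the mean number of customers served in a cycle and $I$ is the covariance of the cycle score, as in [2]. So, under (D) and (I), Theorem 1 contains the consistency theorem of [2], and it contains the normality theorem whenever $p>0$ or $EB^2<\infty$.

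In the remaining case we keep the hypothesis $\nu(\Phi^2)<\infty$. The argument in [2] uses its Theorem 4.1(c), that the total waiting time in a cycle has finite mean, and this can fail when $EB^2=\infty$. Take $s=1$, $\Delta=V$, $S(x)=1/(1+\log(1+x))$ and $P(B>x)=(1+x)^{-3/2}$. That mean is then $\nu(fV)\ge c\,E\int_0^BxS(x)\,dx=\infty$.

**Example.** Let $\Delta=V$ and $\lambda_\alpha=\sum_i\alpha_i\lambda_i$, with bounded periodic $\lambda_i$ that are linearly independent in $L^2[0,1]$. Let $S_\theta(x)=p+(1-p)\exp(-\vartheta x)$, with $0<p<1$ and $\vartheta>0$. Assume that $EB^2<\infty$ and that $\mu_0$ is interior. In the coordinates $\beta=p\alpha$ and $\eta=(p,\vartheta)$,

$$f_\mu(t,x)=\lambda_\beta(t)\big(1+(p^{-1}-1)\exp(-\vartheta x)\big),$$

so (R) holds with exponentially decreasing $\Phi$.

With positive probability the system is empty throughout $[0,1]$. For $\rho\le1$, with positive probability $V$ exceeds any given level during a cycle, and it then comes down at unit speed. Thus $\nu(V\in\cdot)$ dominates Lebesgue measure. These two facts give (I) and the nonsingularity of $I$ and $I_\eta$. Linear independence gives that of $I_\beta$.

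Consequently the total demand $\bar\lambda$ can be estimated at rate $n^{1/2}$ if $\rho<1$, at rate $n^{1/4}$ if $\rho=1$, and not consistently if $\rho>1$.

## 3. The queue

Constants $C,c>0$ may change from line to line. We use the compensation formula and three elementary facts.

- **(F1)** Customers who have joined by time $t$ start service by $t+V(t)$. Later customers start no earlier than $t+V(t)$.
- **(F2)** If some customers all start service on $s'$ given servers within an interval of length $u$, their service times satisfy $\sum(B_j\wedge b)\le s'(u+b)$ for every $b>0$. Indeed, on each server all but the last of them finish within the interval.
- **(F3)** The sequence $B_j,B_{j+1},\dots$ is i.i.d. and independent of $a_j$.

**Lemma 4.** (a) For every $y\geq0$, we have $\nu(W\le y)<\infty$ and $\int_0^TP(W(t)\le y)\,dt\le C_y\,EK_{T+y+1}$.

(b) Suppose $R<\infty$ a.s. If $\Gamma$ is nondecreasing, starts at $0$, and has i.i.d. increments over cycles, then $\Gamma(t)/K_t\to E\Gamma(R)$ a.s. In particular $K_t^{-1}\int_0^t\psi\to\nu(\psi)$ for every nonnegative or $\nu$-integrable functional $\psi$ of the current cycle.

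*Proof.* (a) If $W(t)\le y$ and nobody arrives in $(t,t+y+1]$, a cycle ends in that interval. With $q=\exp(-\lambda^*(y+1))$, this gives

$$qP(W(t)\le y,\ t<R)\le P(t<R\le t+y+1),\qquad qP(W(t)\le y)\le E(K_{t+y+1}-K_t).$$

Integrate over $t$.

(b) Use $\Gamma(\zeta_{K_t})\le\Gamma(t)\le\Gamma(\zeta_{K_t+1})$ and the strong law. ∎

### Below capacity

The next proof follows the regenerative approach to stability used, for example, by Morozov [11].

**Proposition 5.** If $\rho<1$, then $ER<\infty$. If also $EB^2<\infty$, then $\nu(W+L)<\infty$.

*Proof.* Choose an integer $k\ge1$ with $\delta:=s-m\bar\lambda S(g(k))>0$. Let $h\ge0$ be periodic with $h'=mS(g(k))(\bar\lambda-\lambda)$, and put $\tilde W=W+h$.

When $Z>k$, all servers are busy and $f\le\lambda S(g(k))$. The drift of $\tilde W$ therefore satisfies

$$mf-\min(L,s)+h'\le-\delta+C1_{\{Z\le k\}}.\tag{1}$$

Since $\tilde W\ge0$, there is $c_1>0$ such that, for large $T$,

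$$\int_0^TP(Z(t)\le k)\,dt\ge c_1T.\tag{2}$$

Put $\Sigma_j=B_j+\dots+B_{j+k}$. Let $F(t)$ be the sum of $\Sigma_j$ over the customers $j$ in service at time $t$. Let $F_0(t)$ be the total service time of all arrivals in $[t-k,t]$, including those who balk. We claim that

$$Z(t)\le k\ \Longrightarrow\ W(t)\le D(t):=sk+F(t)+F(t+k)+F_0(t).\tag{3}$$

There are three cases.

- If $V(t)\le k$, everyone present at $t$ has started service by $t+k$. Hence $W(t)\le sk+F(t+k)$.
- If $A(t)\le k$, all waiting customers arrived in $[t-k,t]$. Hence $W(t)\le F(t)+F_0(t)$. This includes the case $Q(t)=0$.
- If $1\le Q(t)\le k$, let $j+1,\dots,j+Q(t)$ be the waiting customers. Since $\sigma_j\le t<\sigma_{j+1}\le\max(a_{j+1},\sigma_j+B_j)$ and $a_{j+1}\le t$, customer $j$ is in service. Hence $W(t)\le F(t)$.

Customer $j$ is in service for time $B_j$, and $EN(T)\le\lambda^*T$. So (F3) gives

$$\int_0^TP(F(t)>sx)\,dt\le\lambda^*T\,E[B_1;\Sigma_1>x],\qquad E\int_0^TF\le\lambda^*T\,E[B_1\Sigma_1].\tag{4}$$

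Also $EF_0(t)\le\lambda^*km$. Since $E[B_1;\Sigma_1>x]\to0$, there is $y$ with $\int_0^TP(D(t)>y)\,dt\le c_1T/2$ for large $T$. By (2) and (3), $\int_0^TP(W(t)\le y)\,dt\ge c_1T/2$. Lemma 4(a) gives $\liminf EK_T/T>0$, and the elementary renewal theorem gives $ER<\infty$.

Now let $EB^2<\infty$. By (1) and (3), the drift of $\tilde W^2$ is at most $-2\delta W+C(1+D)$. By (4), $E\int_0^TW=O(T)$. Lemma 4(b) and Fatou's lemma give $\nu(W)<\infty$. Finally, summing sojourn times over a cycle gives $\nu(L)=\nu(f\cdot(V+m))$, which is finite because $V\le W$. ∎

This proves Theorem 1(c).

### At capacity

Let $X(t)$ be the work brought by patient customers in $(0,t]$, minus $st$. Let $J(t)$ be the total idle time $\int_0^t(s-L)^+$ plus the work brought by all other joining customers. Then $J$ is nondecreasing and

$$W=X+J.$$

**Proposition 6.** Let $\rho=1$ and $\int_0^\infty e<\infty$.

(a) $\nu(W\le y)+\nu(Z\le y)\le Cy$ for $y\ge1$, and $0<\gamma<\infty$. Moreover, $\nu(\psi(Z))<\infty$ for every bounded, nonincreasing, integrable $\psi\geq0$.

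(b) $P(R>t)\le Ct^{-1/2}$, and $\liminf K_t/t^{1/3}>0$ a.s.

(c) Almost surely, $K_t^{-1}\sup_{u\le t}(-X(u))\to\gamma$.

(d) Almost surely, $K_t=o(t)$, $\int_0^t1_{\{Z\le y\}}=o(t)$ for every $y$, and $a_n/n\to m/s$.

*Proof.* We do not yet know that $R$ is finite, so we truncate. Fix $T<\infty$ and put

$$\nu_T(\psi)=E\int_0^{R\wedge T}\psi,\qquad U(y)=\nu_T(V\le y),\qquad\kappa=1+\sup_{y\ge1}\frac{U(y)}y<\infty,$$

$$\gamma_T=EJ(R\wedge T)=\nu_T\big((s-L)^++m\lambda(S(\Delta)-p)\big).$$

No constant below depends on $T$. We bound $\kappa$ and $\gamma_T$ in terms of each other.

*Step 1. For $y\ge1$,*

$$\nu_T(W\le y)\le Cy(1+\gamma_T).\tag{5}$$

Since $\rho=1$, the function $h(t)=EX(t)$ is periodic. Put $h_0=\sup|h|$ and

$$\tilde W=h_0+(X-h)+J.$$

This is a nonnegative submartingale, and $W\le\tilde W\le W+2h_0$.

Define a convex function $\Psi$ on $[0,\infty)$ by $\Psi(0)=0$ and $\Psi'(x)=\min(x,y+2h_0+1)$. Then $E\Psi(\tilde W(R\wedge T))\le Cy(h_0+\gamma_T)$.

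Increments of $J$ can only increase $\Psi(\tilde W)$. When $\tilde W(t)=x$, the martingale $X-h$ contributes the drift

$$p\lambda(t)\,E\big[\Psi(x+B)-\Psi(x)-B\Psi'(x)\big].$$

This is nonnegative, and it is at least $\frac12p\lambda_*E(B\wedge1)^2>0$ when $x\le y+2h_0$. This proves (5).

*Step 2. There is a function $\varepsilon(x)\to0$, as $x\to\infty$, such that for $x,y\ge1$,*

$$U(y)\le\nu_T\big(W\le s(x+y)\big)+\varepsilon(x)\,y\kappa.\tag{6}$$

Suppose $V(t)\le y$ and $W(t)>s(x+y)$. By time $t+y$, all customers present at $t$ have started service, and more than $sx$ of their work remains. So some customer $j$ satisfies

$$a_j\le t,\qquad\sigma_j\le t+y<\sigma_j+B_j-x.$$

Charge $t$ to this customer, and let $v_j=V(a_j-)=\sigma_j-a_j$.

The times charged to $j$ have measure at most $(B_j-x)^+$. By compensation, the expected total charged to customers with $a_j\le R\wedge T$ and $v_j\le2y$ is at most

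$$\lambda^*U(2y)\,E(B-x)^+\le2\lambda^*y\kappa\,E(B-x)^+.$$

Now suppose $v_j>2y$ and that $t=a_j+u$ is charged to $j$. Then $u\ge v_j-y\ge v_j/2$. Every customer joining in $(a_j,t]$ starts service in $[\sigma_j,t+y]$. This interval has length at most $u$, and $j$ occupies one server throughout it. By (F2),

$$\sum_{\text{patient arrivals in }(a_j,a_j+u]}(B\wedge b)\le(s-1)(u+b).\tag{7}$$

Since $p\bar\lambda m=s$, we can fix $b$ with $p\bar\lambda E(B\wedge b)>s-1$. Given the history up to and including $a_j$, the left side of (7) is compound Poisson with Poisson parameter at least $p\bar\lambda(u-1)$. By Chernoff's bound, (7) has conditional probability at most $C\exp(-cu)$.

Integrate over $u\ge v_j/2$ and use compensation again. The expected total charged to these customers is at most

$$CP(B>x)\,\nu_T\big(\exp(-cV)\big)\le CP(B>x)\,\kappa.$$

This proves (6).

*Step 3. There is $C_0$ such that, for $y\ge1$ and integers $k\ge C_0y$,*

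$$\nu_T(Z\le y)\le2U(k)+k+C\exp(-ck)\,\kappa.\tag{8}$$

Set $V(u)=0$ for $u<0$. Suppose $\min(Q(t),A(t))\le y$. Either $V(t-k)\le k$, or there is an integer $i\ge k$ with

$$V(t-i)>i,\qquad V(t-i-1)\le i+1.$$

In the second case $t-i>0$, and by (F1) all patient arrivals in $(t-i,t]$ are still waiting at $t$. So at most $y$ of them arrived in $(t-i,t-y)$. This last event is independent of the history up to $t-i$. If $C_0=\max(2,4/(p\lambda_*))$, its probability is at most $\exp(-ci)$ by the Poisson lower-tail bound.

Put $\pi_i(t)=P(V(t-i)\le i,\ t-i<R\wedge T)$. We have shown that

$$P\big(\min(Q(t),A(t))\le y,\ t<R\wedge T\big)\le\pi_k(t)+\sum_{i\ge k}\exp(-ci)\,\pi_{i+1}(t).$$

Now $\int_0^\infty\pi_i=i+U(i)\le i\kappa$. Integrating and adding $U(y)\le U(k)$ gives (8).

*Step 4. Proof of (a).* Taking $k=\lceil C_0y\rceil$ in (8) gives $\nu_T(Z\le y)\le Cy\kappa$. For nonincreasing $\psi\ge0$ and $y\ge1$, a dyadic decomposition then gives

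$$\nu_T\big(\psi(Z)1_{\{Z>y\}}\big)\le C\kappa\sum_{i\ge0}2^iy\,\psi(2^iy)\le C\kappa\int_{y/2}^\infty\psi.\tag{9}$$

Servers are idle only when $Z=0$, and $S(\Delta)-p\le e(Z)$. Therefore

$$\gamma_T\le C\nu_T(Z\le y)+C\kappa\int_{y/2}^\infty e.$$

Insert (8), and then bound $U(k)$ by (6):

$$\gamma_T\le C\nu\big(W\le s(x+k)\big)+Ck+C\kappa\Big(\int_{y/2}^\infty e+\exp(-ck)+k\varepsilon(x)\Big).$$

The first term is finite by Lemma 4(a). Given $\delta>0$, choose first $y$, then $k$, then $x$ large. We obtain $\gamma_T\le C_\delta+\delta\kappa$.

On the other hand, use (5) in (6) with a fixed $x$ for which $\varepsilon(x)\le\frac12$. This gives $\kappa\le C_1(1+\gamma_T)$.

Taking $\delta=1/(2C_1)$ bounds $\kappa$ and $\gamma_T$ uniformly in $T$. Letting $T\to\infty$ proves the upper bounds in (a). Finally $\gamma>0$, since the system starts idle.

*Step 5. Proof of (b).* Doob's inequality for $\tilde W$ gives $P(\sup_{u<R}W(u)>y)\le(h_0+\gamma)/y$. Hence, for $y\geq1$,

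$$P(R>t)\le C/y+\nu(W\le y)/t\le C/y+Cy/t.$$

Take $y=\sqrt t$. It follows that $ER^{1/3}<\infty$, and so almost surely

$$t^{1/3}\le\sum_{k\le K_t+1}(\zeta_k-\zeta_{k-1})^{1/3}=O(K_t).$$

*Step 6. Proof of (c) and (d).* Since $J$ is nondecreasing and $J\ge-X$, we have $\sup_{u\le t}(-X(u))\le J(t)$. Equality holds at each $\zeta_k$, because $W(\zeta_k)=0$. Thus

$$J(\zeta_{K_t})\le\sup_{u\le t}(-X(u))\le J(\zeta_{K_t+1}),$$

and (c) follows from the strong law.

Since $X(t)=o(t)$, we get $K_t=o(t)$. By (a) and Lemma 4(b), the time spent in $\{Z\le y\}$ is $O(K_t)$. The number of joining customers with finite patience is also $O(K_t)$, since its mean per cycle is at most $\gamma/m$. Hence $N(t)/t\to p\bar\lambda=s/m$. ∎

## 4. Consistency

Let $H_t(\mu)=\int_0^t(r_\mu-r)^2$. The next lemma holds at every load. It uses the Hellinger-bracketing method; see van de Geer [4] for counting processes.

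**Lemma 7.** Almost surely, $\sup_{\mu\in\Theta}\big(\ell_t(\mu)+H_t(\mu)\big)=O(\log t)$. Consequently $H_{a_n}(\hat\mu_n)=O(\log a_n)$.

*Proof.* We have $\|r_\mu-r_{\mu'}\|_\infty\le C|\mu-\mu'|^{1/2}$. So for each integer $k$ there are $O(k^{2d})$ bounded functions $\bar r$ such that every $\mu$ satisfies $r_\mu\le\bar r\le r_\mu+2/k$ for one of them. Each process

$$\mathcal E_t(\bar r)=\exp\Big(\int_0^t\log(\bar r/r)\,dN-\int_0^t(\bar r-r)r\Big)$$

is a nonnegative local martingale starting at $1$. Hence $P(\sup_t\mathcal E_t(\bar r)>k^{2d+2})\le k^{-2d-2}$. By Borel–Cantelli, almost surely none of these events occurs for large $k$.

For $t\le k$,

$$\tfrac12\big(\ell_t(\mu)+H_t(\mu)\big)=\int_0^t\log(r_\mu/r)\,dN-\int_0^t(r_\mu-r)r\le\log\mathcal E_t(\bar r)+2\sqrt{\lambda^*}.$$

Take $k=\lceil t\rceil$. The last assertion follows from $\ell_{a_n}(\hat\mu_n)\ge0$. ∎

*Proof of Theorems 1(a) and 2(a).* Fix $\epsilon>0$. By (I) and monotone convergence, every $\mu\ne\mu_0$ has a neighbourhood $\mathcal O$ with $\nu(\inf_{\mu'\in\mathcal O}(r_{\mu'}-r)^2)>0$. Cover $\{|\mu-\mu_0|\ge\epsilon\}$ by finitely many of them. Lemma 4(b) gives

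$$\liminf_{t\to\infty}\ \inf_{|\mu-\mu_0|\ge\epsilon}H_t(\mu)/K_t>0\quad\text{a.s.}$$

By Propositions 5 and 6, $K_t/\log t\to\infty$. Lemma 7 therefore forces $|\hat\mu_n-\mu_0|<\epsilon$ eventually. ∎

## 5. Limit laws

We use two standard facts about integrals against a Poisson random measure [10, Sections I.3 and VIII.3].

- *Lenglart's inequality.* A compensated integral, evaluated at a stopping time, is $O_P(1)$ or $o_P(1)$ whenever its predictable variation is. The same holds for a nonnegative integral and its compensator.
- *The martingale central limit theorem.* Compensated integrals converge to a centred normal law with variance $v$ if their predictable variations converge in probability to the constant $v$ and the conditional Lindeberg condition holds.

The next lemma replaces assumptions on second derivatives.

**Lemma 8.** Let $h(t,u)$ be predictable in $t$, for $u$ in the unit ball $\mathbb B\subset\mathbb R^d$. Suppose $h(t,0)=0$ and $|h(t,u)-h(t,u')|\le\chi(t)|u-u'|$, with $\chi$ predictable. Let $\tau$ be a finite stopping time with $\int_0^\tau\chi^2f\le a$, for a constant $a$. Then $M(u)=\int_0^\tau h(t,u)\,d\tilde N$ satisfies

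$$E\sup_{u\ne u'}\frac{|M(u)-M(u')|^2}{|u-u'|}\le C_d\,a.$$

*Proof.* Let $q=2d$ and $\Psi(y)=\|y\|^2_{L^q(\mathbb B)}$. The 2-smoothness of $L^q$ (see [12]) gives

$$\Psi(y+z)\le\Psi(y)+\Psi'(y)z+(q-1)\Psi(z).$$

The $L^q$-valued process $y_t=\int_0^{t\wedge\tau}\partial_{u_i}h\,d\tilde N$ has finite variation, and $y_\tau$ is the weak derivative $\partial_iM$. By the chain rule,

$$\Psi(y_t)\le\int_0^{t\wedge\tau}\Psi'(y_{-})\,\partial_{u_i}h\,d\tilde N+C_d\int_0^{t\wedge\tau}\chi^2dN.$$

Localization and Fatou's lemma give $E\|\partial_iM\|_q^2\le C_da$. Morrey's inequality bounds the Hölder seminorm of order $1-d/q=\frac12$ by $C_d\|\nabla M\|_q$. ∎

### Common notation

We prove Theorems 1(b) and 2(b) together. If $\rho<1$, let $\eta=\mu$, let the block $\beta$ be empty, and put $b_n=n$. If $\rho=1$, put $b_n=\sqrt n$. In both cases

$$\nu(\Phi^2)<\infty,\qquad a_n=O_P(n),\qquad K_{a_n}=O_P(b_n).$$

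For $\rho=1$ these follow from Proposition 6, using $\Phi(\Delta)\le\Phi(g(Z))$ and Doob's bound $\sup_{u\le t}|X(u)|=O_P(\sqrt t)$. In particular $I_\eta$ is finite.

Translate coordinates so that $\mu_0=0$. Let $D_n(\beta,\eta)=(n^{1/2}\beta,\,b_n^{1/2}\eta)$, and define the normalized score and information

$$\xi_n=2D_n^{-1}\int_0^{a_n}\frac{\dot r}{r}\,d\tilde N,\qquad\mathcal I_n=4D_n^{-1}\Big(\int_0^{a_n}\dot r\dot r^\top\Big)D_n^{-1}.$$

Ratios are set to zero where $r=0$. There $\dot r=0$, because $r_\mu\ge0$, and almost surely nobody joins. Put

$$\Gamma_n=Cn^{-1/2}+b_n^{-1/2}\Phi(\Delta),\qquad\chi_n=\Gamma_n/r,$$

with $C$ as in (R) if $\rho=1$ and $C=0$ otherwise. Then, for every $\epsilon>0$,

$$\int_0^{a_n}\Gamma_n^2=O_P(1),\qquad\int_0^{a_n}\chi_n^21_{\{\chi_n>\epsilon\}}f=o_P(1).\tag{10}$$

The first statement follows from Lemma 4(b). For $\rho<1$ the second also does, since $\nu(\Phi^21_{\{\Phi>ar>0\}})\to0$ as $a\to\infty$. For $\rho=1$ we have $r^2\ge p\lambda_*$, so $\chi_n\to0$ uniformly.

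### The score and the information

**Lemma 9.** If $\rho<1$, then $\mathcal I_n\to I/\nu(f)$ a.s. and $\xi_n\Rightarrow\mathcal N(0,I/\nu(f))$. If $\rho=1$, then jointly

$$\xi_n\Rightarrow\big(\mathsf B_\beta(1),(\Lambda I_\eta)^{1/2}G\big),\qquad\mathcal I_n\Rightarrow\operatorname{diag}(I_\beta,\Lambda I_\eta).$$

*Proof.* For $\rho<1$, Lemma 4(b) gives $n/K_{a_n}\to\nu(f)$ and the limit of $\mathcal I_n$. This matrix is the predictable variation of $\xi_n$, and (10) is the Lindeberg condition. Now let $\rho=1$.

*Information.* Uniform differentiability implies $\dot r_\beta(t,x)\to\dot r_\beta(t,\infty)$ as $x\to\infty$, uniformly in $t$, because each difference quotient has this property. By Proposition 6(d) and (D), the $\beta$-block of $\mathcal I_n$ tends to $(m/s)\int_0^1\varphi\varphi^\top p\lambda=I_\beta$. By Lemma 4(b), the $\eta$-block is $n^{-1/2}K_{a_n}(I_\eta+o(1))$.

For the cross block, Cauchy–Schwarz gives

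$$\int_0^t\Phi\le C\int_0^t1_{\{Z\le y\}}+\Big(t\int_0^t\Phi^21_{\{Z>y\}}\Big)^{1/2}.$$

Apply Lemma 4(b), use $K_t=o(t)$, and let $y\to\infty$. This shows that $\int_0^t\Phi=o(\sqrt{tK_t})$ a.s., and hence

$$\int_0^t\Phi=o_P(t^{3/4}).\tag{11}$$

So the cross block tends to zero.

*Two independent Brownian motions.* Let $\tilde N_\infty$ be the compensated counting process of patient arrivals. Define

$$\big(\mathsf B^n_\beta(v),\mathsf B^n_w(v)\big)=n^{-1/2}\Big(\int_0^{t}\varphi\,d\tilde N_\infty,\ X(t)-EX(t)\Big)\Big|_{t=vnm/s},$$

$$\mathsf B^n_\eta(v)=2n^{-1/4}\int_0^{\zeta_{\lfloor v\sqrt n\rfloor}}\frac{\dot r_\eta}{r}\,d\tilde N.$$

The first process is built from i.i.d. square-integrable increments over periods, and the second from such increments over cycles. By Donsker's theorem, the first converges to $(\mathsf B_\beta,\mathsf B_w)$ and the second to a Brownian motion $\mathsf B_\eta$ with covariance $I_\eta$. In particular they are jointly tight.

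We show that the limits are independent, by the idea behind Knight's theorem on orthogonal martingales. Take a linear combination of finitely many values of each process. The two combinations are compensated integrals, against the marked Poisson input, of predictable integrands $h_n$ and $h_n'$. Writing $b$ for the service-time mark,

$$|h_n|\le Cn^{-1/2}(1+b)1_{\{t\le Cn\}},\qquad|h_n'|\le Cn^{-1/4}\Phi(\Delta(t)).$$

Each predictable variation converges in probability to the variance of the corresponding Brownian combination. For $h_n'$ this is the law of large numbers over cycles. The covariation is at most $Cn^{-3/4}\int_0^{Cn}\Phi$, which is $o_P(1)$ by (11). The Lindeberg condition holds because $EB^2<\infty$ and $\Phi$ is bounded.

So the sum of the two combinations is asymptotically normal, with variance equal to the sum of the two variances. By the Cramér–Wold device, the processes converge jointly to independent limits.

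*Substitution of the random times.* Since $a_n\sim nm/s$, Proposition 6(c) gives

$$n^{-1/2}K_{a_n}=\gamma^{-1}\sup_{v\le1}(-\mathsf B^n_w(v))+o_P(1).$$

The $\beta$-block of $\xi_n$ differs from $n^{-1/2}\int_0^{a_n}\varphi\,d\tilde N_\infty$ by a martingale with predictable variation at most

$$\frac Cn\int_0^{a_n}\Big(|2\dot r_\beta/r-\varphi|^2+e(Z)\Big)\to0.$$

So this block equals $\mathsf B^n_\beta(1)+o_P(1)$.

The $\eta$-block equals $\mathsf B^n_\eta(n^{-1/2}K_{a_n})$ plus the contribution of the unfinished cycle. By Doob's inequality, the maximal fluctuations of the unnormalized $\eta$-score within cycles are i.i.d. and square integrable. The largest of the first $k$ is therefore $o(\sqrt k)$ a.s., and the unfinished cycle contributes $o_P(1)$.

The continuous mapping theorem now gives the joint limit $(\mathsf B_\beta(1),\mathsf B_\eta(\Lambda),\Lambda)$ for $(\xi_n,n^{-1/2}K_{a_n})$. By independence, $\mathsf B_\eta(\Lambda)$ may be replaced by $(\Lambda I_\eta)^{1/2}G$. ∎

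Since $\Lambda>0$ a.s., in both regimes $\xi_n$, $\mathcal I_n$ and $\mathcal I_n^{-1}$ are $O_P(1)$.

### Expansion of the likelihood

**Lemma 10.** For every $\varrho<\infty$,

$$\sup_{|u|\le\varrho}\Big|\ell_{a_n}(D_n^{-1}u)-u^\top\xi_n+\tfrac12u^\top\mathcal I_nu\Big|=o_P(1).\tag{12}$$

Moreover, $\hat u_n:=D_n\hat\mu_n=\mathcal I_n^{-1}\xi_n+o_P(1)$.

*Proof.* *Step 1: linearization.* Let $\|\cdot\|_n$ be the norm of $L^2[0,a_n]$. We claim that, for any $\delta_n\to0$,

$$\sup_{0<|\mu|\le\delta_n}\frac{\|r_\mu-r-\dot r^\top\mu\|_n}{|D_n\mu|}=o_P(1).\tag{13}$$

Split the remainder as

$$(r_{\beta,0}-r-\dot r_\beta^\top\beta)+(r_{\beta,\eta}-r_{\beta,0}-\dot r_\eta^\top\eta).$$

The first term is uniformly $o(|\beta|)$, and $a_n=O_P(n)$. For $|\mu|\le\delta$, the second is at most $|\mu|\,\omega_\delta(t,x)$ in absolute value, where $\omega_\delta\le2\Phi$ and $\omega_\delta\downarrow0$ pointwise as $\delta\downarrow0$.

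Now $\|\omega_\delta\|_n^2/K_{a_n}\to\nu(\omega_\delta^2)$, which tends to $0$ with $\delta$. Also $K_{a_n}|\mu|^2\le(K_{a_n}/b_n)|D_n\mu|^2$. This proves (13).

*Step 2: an identity and a maximal bound.* Restrict $\mu\mapsto r_\mu$ to a small cube around $0$, and extend it to $\mathbb R^d$ by coordinatewise projection onto the cube. This preserves the Lipschitz bounds. By consistency, $\hat\mu_n$ eventually lies in the cube. For $\mu=D_n^{-1}u$, put

$$w_u=\frac{r_\mu-r}{r},\qquad M_n(u)=\int_0^{a_n}w_u\,d\tilde N.$$

Then $|w_u-w_{u'}|\le\chi_n|u-u'|$, and direct computation gives

$$\ell_{a_n}(\mu)=2M_n(u)-H_{a_n}(\mu)-2\int_0^{a_n}\big(w_u-\log(1+w_u)\big)\,dN.\tag{14}$$

The last integrand is nonnegative.

Let $\mathcal A_n=\{\int_0^{a_n}\Gamma_n^2<a\}$. By (10), its probability is close to $1$ when $a$ is large. Stop when the integral reaches $a$, and apply Lemma 8 to $w_{\varrho u}$. This gives

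$$E\Big[\sup_{|u|\le\varrho}M_n(u)^2;\ \mathcal A_n\Big]\le C_d\,a\varrho^2.\tag{15}$$

It also shows that the Hölder seminorm of $M_n$ on each fixed ball is $O_P(1)$.

*Step 3: $\hat u_n=O_P(1)$.* By consistency, choose $\delta_n\to0$ with $P(|\hat\mu_n|\le\delta_n)\to1$. Note that $\|\dot r^\top\mu\|_n^2=\frac14u^\top\mathcal I_nu$. By (13) and $\mathcal I_n^{-1}=O_P(1)$, the inequality $H_{a_n}(\hat\mu_n)\ge c|\hat u_n|^2$ holds with probability arbitrarily close to $1$ for small $c$ and large $n$.

On that event, (14) and $\ell_{a_n}(\hat\mu_n)\ge0$ give $2M_n(\hat u_n)\ge c|\hat u_n|^2$. Applying (15) on dyadic shells gives

$$P\Big(\mathcal A_n\cap\big\{2M_n(u)\ge c|u|^2\text{ for some }|u|\ge2^k\big\}\Big)\le Cac^{-2}\sum_{i\ge k}4^{-i}.$$

The right side tends to $0$ as $k\to\infty$, which proves tightness.

*Step 4: proof of (12).* By (13), uniformly in $|u|\le\varrho$, both $H_{a_n}(D_n^{-1}u)$ and $\int_0^{a_n}w_u^2f$ equal $\frac14u^\top\mathcal I_nu+o_P(1)$.

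For fixed $u$, (13) and Lenglart's inequality give $2M_n(u)=u^\top\xi_n+o_P(1)$. The Hölder bound from Step 2 makes this uniform on the ball.

By (10) and Lenglart's inequality,

$$\int_0^{a_n}\chi_n^2\,dN=O_P(1),\qquad\int_0^{a_n}\chi_n^21_{\{\chi_n>\epsilon\}}\,dN=o_P(1).$$

In particular, $\max_{j\le n}\sup_{|u|\le\varrho}|w_u(a_j)|=o_P(1)$.

For fixed $u$, the martingale $\int_0^{a_n}w_u^21_{\{\chi_n\le\epsilon\}}\,d\tilde N$ has predictable variation at most $\varrho^4\epsilon^2\int_0^{a_n}\Gamma_n^2$. The part with $\chi_n>\epsilon$ is $o_P(1)$. Letting $\epsilon\to0$ gives

$$\int_0^{a_n}w_u^2\,dN=\tfrac14u^\top\mathcal I_nu+o_P(1).$$

This is also uniform on the ball, since the square root of the left side is Lipschitz in $u$ with constant $(\int_0^{a_n}\chi_n^2dN)^{1/2}=O_P(1)$.

Substituting these estimates and $w-\log(1+w)=\frac12w^2(1+O(w))$ into (14) proves (12).

*Step 5: the maximizer.* Both $\hat u_n$ and $u_n^*=\mathcal I_n^{-1}\xi_n$ are $O_P(1)$. By (12),

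$$0\le\ell_{a_n}(\hat\mu_n)-\ell_{a_n}(D_n^{-1}u_n^*)=-\tfrac12(\hat u_n-u_n^*)^\top\mathcal I_n(\hat u_n-u_n^*)+o_P(1).$$

Hence $\hat u_n-u_n^*=o_P(1)$. ∎

*Proof of Theorems 1(b), 2(b) and 2(c).* The limit laws of $\hat\mu_n$ follow from Lemmas 9 and 10. Also

$$2\ell_{a_n}(\hat\mu_n)=\xi_n^\top\mathcal I_n^{-1}\xi_n+o_P(1).$$

For $\rho<1$ this converges to $\chi_d^2$. For $\rho=1$ it converges to $|I_\beta^{-1/2}\mathsf B_\beta(1)|^2+|G|^2$, which is again $\chi^2_d$.

For $\rho<1$, (12) and Lemma 9 state local asymptotic normality with information $I/\nu(f)$. By Lemma 10 and Le Cam's third lemma, $\hat\mu_n$ is regular. Its limiting covariance is the inverse information, so it attains the bound of the convolution theorem [14, Chapters 6–8].

For $\rho=1$,

$$\ell_{a_n}(\beta_0,\eta_0+n^{-1/4}v)\Rightarrow v^\top(\Lambda I_\eta)^{1/2}G-\tfrac12\Lambda v^\top I_\eta v.$$

The exponential of this limit is positive, and conditioning on $\Lambda$ shows that it has mean one. Le Cam's first lemma [14, Lemma 6.4] gives mutual contiguity. If an estimator satisfies $n^{1/4}(\tilde\eta_n-\eta_0)\to0$ in probability under $\mu_0$, the same then holds under the alternative. There its scaled error tends to $-v\neq0$. ∎

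## 6. Above capacity

*Proof of Theorem 3.* By (F1) and (F2),

$$\sum_{j\le N(t)}(B_j\wedge b)\le s\big(t+V(t)+b\big).$$

Keep only the patient customers, apply the strong law, and let $b\to\infty$. This gives $\liminf V(t)/t\ge\rho-1>0$ a.s.

For small $\delta>0$ we thus have $V((1-\delta)t)>\delta t$ for all large $t$. By (F1), all patient arrivals in $((1-\delta)t,t]$ are then waiting at time $t$. So $Q$ and $A$ also grow linearly, and almost surely

$$\Delta(t)\ge g(ct)\quad\text{for a.e. sufficiently large }t.\tag{16}$$

(a) By Dini's theorem, $S_\theta(x)\downarrow p_\theta$ uniformly in $\theta$. By (16), uniformly in $\mu$,

$$t^{-1}H_t(\mu)\to\int_0^1\big(\sqrt{p_\theta\lambda_\alpha}-\sqrt{p\lambda}\big)^2.$$

Lemma 7 and the boundedness of the rates give (a).

(b) The intensity ratio

$$q=\frac{f_{\mu'}}{f}=\frac{S_{\theta'}(\Delta)/p_{\theta'}}{S(\Delta)/p}$$

lies in $[p,1/p_{\theta'}]$ and satisfies

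$$|q-1|\le C\big(S(\Delta)-p+S_{\theta'}(\Delta)-p_{\theta'}\big).$$

By (16) and the hypothesis, $\int_0^\infty(q-1)^2<\infty$ a.s. Write

$$\ell_t(\mu')=\int_0^t\log q\,d\tilde N-\int_0^t(q-1-\log q)f.$$

The martingale has finite total predictable variation, so it converges. The second integral also converges. The likelihood ratio $\exp\ell_t(\mu')$ therefore has a strictly positive limit $P_{\mu_0}$-a.s. By the Lebesgue decomposition along a filtration, $P_{\mu_0}\ll P_{\mu'}$ on the infinite record.

The load under $\mu'$ is also $\rho$, so symmetry gives equivalence. An estimator consistent at both points would have a subsequence converging almost surely to $\mu_0$ under one law and to $\mu'$ under the other. This contradicts equivalence. ∎
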